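# A short proof of the Charles–Jeffrey torsion formula for Seifert manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Charles and Jeffrey proved that the Reidemeister density on the moduli space of irreducible representations of a Seifert manifold is an explicit, locally constant multiple of a Liouville density. We give a short proof. The cohomology sequence of the manifold relative to its filling solid tori consists of two copies of one short exact sequence on the base surface. In the resulting bases, the torsion of the manifold equals the torsion of the core circles.

## 1. The theorem

Let $\Sigma$ be a compact connected oriented surface with boundary circles $C_1,\dots,C_n$, $n\ge1$. Let $S^1=\mathbb R/\mathbb Z$, with coordinate $t$. Consider the Seifert manifold
$$X=(\Sigma\times S^1)\cup N,\qquad N=N_1\sqcup\dots\sqcup N_n .$$
Here $N_i$ is a solid torus glued to $C_i\times S^1$ with meridian $-p_i[C_i]+q_i[S^1]$, where $p_i\ge1$ and $q_i$ are coprime. Let $r_i$ be any inverse of $q_i$ modulo $p_i$. We identify $\Sigma$ with $\Sigma\times\{0\}$.

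Let $G$ be a compact connected Lie group with finite centre $Z$, and fix an invariant inner product on its Lie algebra. A representation into $G$ is *irreducible* if its centraliser is $Z$. Write $\mathcal M^0(Y)$ for the space of conjugacy classes of irreducible representations of $\pi_1Y$.

For conjugacy classes $u=(u_1,\dots,u_n)$ and $z$ of $G$, define $\mathcal M^0(\Sigma,u)\subset\mathcal M^0(\Sigma)$ by the conditions $\rho(C_i)\in u_i$. Define $\mathcal M^0(X,u,z)\subset\mathcal M^0(X)$ by the same conditions together with $\rho(S^1)\in z$.

For an orthogonal map $A$, let $\det'(A-1)$ be the determinant of $A-1$ on $\ker(A-1)^\perp$. For the conjugacy class of $g\in G$, put $\Delta([g])=|\det'(\operatorname{Ad}_g-1)|^{1/2}$.

**Theorem** (Charles–Jeffrey [CJ, Theorems 1.1 and 1.2]).

**(a)** *$\mathcal M^0(X)$ is a smooth manifold, with components of possibly different dimensions, and canonically $T_{[\rho]}\mathcal M^0(X)=H^1(X;\operatorname{Ad}\rho)$. Only finitely many of the sets $\mathcal M^0(X,u,z)$ are nonempty. Each of these is open, and restriction $R:\mathcal M^0(X,u,z)\to\mathcal M^0(\Sigma,u)$ is a diffeomorphism.*

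**(b)** *On each of them, the Reidemeister density $\mu_X$ and the Liouville density $\mu_u$ of $\mathcal M^0(\Sigma,u)$ satisfy*
$$\mu_X=\Bigg(\prod_{i=1}^n\frac{\Delta(u_i^{r_i})}{p_i^{(\dim G-\dim u_i)/2}}\Bigg)R^*\mu_u .$$

The two densities are defined in §2.

### Previous work

Witten [W] identified torsion with symplectic volume for surfaces. Fried [Fri] computed the torsion of Seifert manifolds for acyclic representations, and Freed [Fre] treated Brieskorn spheres. The idea of organising the computation by fibres goes back to these two papers.

Park [P] computed the total Reidemeister volumes for $SU(2)$ and noncentral $u_i$. Rumin and Seshadri [RS] computed the analytic torsion of CR Seifert manifolds for all unitary representations by spectral methods. McLellan [Mc] used their work to obtain the $U(1)$ analogue of (b). More recently, Biswas and Sengupta [BS] constructed a symplectic form directly on the irreducible $SU(r)$ character variety of a Sasakian threefold.

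The only proof of the full theorem that I know is that of [CJ]. Its proof of (b) has three stages (§§4–6 of the arXiv version):

1. It computes the Mayer–Vietoris sequence along the tori $C_i\times S^1$ and breaks it into three different exact sequences.
2. It compares Poincaré duality on $X$ and on $\Sigma$ by a separate argument, which puts de Rham representatives into normal form.
3. It tracks determinant lines through the three sequences. It then combines them with the torsions of the tori, the solid tori and $\Sigma\times S^1$, using the product formula for torsion.

### What is new

The contribution here is the proof in §3. We work relative to $N$, and we normalise the degree-one classes on $N_i$ by their period on a *regular* fibre. The long exact sequence of $(X,N)$ then becomes **two copies of the short exact sequence that presents the tangent space of $\mathcal M^0(\Sigma,u)$**.

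This one observation replaces all three stages:

- It identifies $H^1(X)$ and $H^2(X)$ with that tangent space.
- It supplies representatives for which the comparison of dualities is Fubini's theorem.
- It gives bases in which the torsion of $X$ equals that of $N$.

We need neither the cohomology nor the torsion of the gluing tori, no normal forms, and no product formula. The proof also explains the constant. In [CJ], the powers of $p_i$ and the factors $\Delta$ come from different calculations. Here the square of the $i$-th factor is the torsion of a single circle, the core of $N_i$, which has length $1/p_i$ when regular fibres have length $1$.

No result of [CJ] is used. For completeness, §4 proves (a), essentially by their argument.

## 2. Definitions and standard facts

**Torsion.** Let $(C,d)$ be a finite cochain complex of Euclidean spaces, and let $\mathbf h=(\mathbf h^j)$ be bases of its cohomology groups, represented by cocycles. Choose families $\mathbf b^j\subset C^j$ that $d$ maps to bases of $dC^j$. The torsion is the positive number
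$$T(C;\mathbf h)=\prod_j\operatorname{vol}(d\mathbf b^{j-1},\mathbf h^j,\mathbf b^j)^{(-1)^{j+1}},$$
where $\operatorname{vol}$ is the volume of the parallelepiped in $C^j$. It depends only on $C$ and $\mathbf h$. By its definition, it is multiplicative in orthogonal direct sums and is inverted when all degrees are shifted by one. It is unchanged by a change of $\mathbf h^j$ of determinant $\pm1$.

For a finite CW pair $(Y,Y')$ with a flat Euclidean bundle, $T(Y,Y';\mathbf h)$ denotes the torsion of the cellular cochain complex. That complex is the orthogonal sum of one fibre for each cell outside $Y'$. We use two standard facts.

**(T1)** Torsion is invariant under subdivision and collapses. For compact smooth manifold pairs it is independent of the smooth triangulation [Mi, §§7–9], [T].

**(T2)** For any choice of cohomology bases,
$$T(Y)=T(Y,Y')\,T(Y')\,T(\mathcal H).$$
Here $\mathcal H$ is the long exact sequence of the pair, viewed as an acyclic complex with $H^0(Y,Y')$ in degree $0$ and with the chosen bases declared orthonormal [Mi, Theorem 3.2].

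**Forms.** We identify de Rham and cellular cohomology by integration over cells. Relative classes are represented by closed forms vanishing near the subspace. The connecting map of a pair extends a closed form by means of a cutoff function and then applies $d$.

**The two densities.** Let $E$ be a flat Euclidean bundle on $X$ with $H^0(X;E)=0$, so that $H^3(X;E)=0$ by duality. From now on, coefficients in $E$ are understood. A basis $\mathbf h$ of $H^1(X)$ has a Poincaré dual basis $\mathbf h^*$ of $H^2(X)$. The Reidemeister density on $H^1(X)$ is
$$\mu_X(\mathbf h)=T(X;\mathbf h,\mathbf h^*)^{1/2}.$$
This is the density $\tau^{-1/2}$ of [CJ]. Indeed, their $\tau$ is a unit vector in $\det H^1\otimes(\det H^2)^{-1}\cong(\det H^1)^{\otimes2}$, and $T(X;\mathbf h,\mathbf h^*)$ is the norm of $(\bigwedge\mathbf h)^{\otimes2}$.

On the surface, put
$$W=H^1(\Sigma,\partial\Sigma),\qquad K=\operatorname{im}\big(W\to H^1(\Sigma)\big)=\ker\big(H^1(\Sigma)\to H^1(\partial\Sigma)\big).$$
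For closed forms $a,b$ vanishing near $\partial\Sigma$, set $\Omega([a],[b])=\int_\Sigma\langle a\wedge b\rangle$. By Poincaré–Lefschetz duality, $\Omega$ is a symplectic form on $K$. When $E=\operatorname{Ad}\rho$, the space $K$ is tangent to $\mathcal M^0(\Sigma,u)$ (see §4), and $\Omega$ is its usual symplectic form [G], [GHJW]. The Liouville density $\mu_u$ takes the value $1$ on symplectic bases.

## 3. The torsion computation

**Proposition.** *Let $E$ be a flat Euclidean bundle on $X$ with trivial holonomy along $S^1$ and with $H^0(\Sigma)=0$. Let $A_i$ be its holonomy along $C_i$, and put $V_i=\ker(A_i-1)$. Then restriction to $\Sigma$ is an isomorphism $H^1(X)\to K$. If a basis $\mathbf a$ of $H^1(X)$ restricts to a symplectic basis of $K$, then*
$$T(X;\mathbf a,\mathbf a^*)=\prod_{i=1}^n p_i^{-\dim V_i}\,\big|{\det}'(A_i^{r_i}-1)\big| .$$

*Proof.* Over $\Sigma\times S^1$ the bundle $E$ is pulled back from $\Sigma$. We pull back forms without changing notation.

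**Step 1: the complement of $N$.** We have $H^0(\Sigma,\partial\Sigma)=0$ because $\partial\Sigma\neq\emptyset$. By duality,
$$H^2(\Sigma,\partial\Sigma)\cong H^0(\Sigma)^*=0. \tag{1}$$
By excision and (T1), we may compute the cohomology and torsion of $(X,N)$ from a product cell structure on $(\Sigma,\partial\Sigma)\times S^1$. Give $S^1$ one vertex and one edge, so that its coboundary is zero. The cochain complex is then the orthogonal sum of two copies of $C^*(\Sigma,\partial\Sigma)$, the second shifted up by one degree.

Hence $H^*(X,N)=W\oplus(W\wedge dt)$. The torsions of the two copies cancel, so for every basis $\mathbf w$ of $W$,
$$T(X,N;\mathbf w,\mathbf w\wedge dt)=1. \tag{2}$$

**Step 2: the solid tori.** Let $s\in\mathbb R/\mathbb Z$ be an oriented coordinate on $C_i$, extended to a collar $U_i\subset\Sigma$. On $U_i\times S^1$ put
$$\eta_i=dt+\frac{q_i}{p_i}\,ds .$$
This closed form has period zero on the meridian, so it extends over $N_i$ as a closed form.

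Write $q_ir_i+p_ik_i=1$. The curve $r_i[C_i]+k_i[S^1]$ meets the meridian once, so it is homotopic in $N_i$ to the core. Along the core, therefore, $E$ has holonomy $A_i^{r_i}$ and $\eta_i$ has period $k_i+q_ir_i/p_i=1/p_i$.

The meridian bounds a disc, so $A_i^{p_i}=1$ and $A_i=(A_i^{r_i})^{q_i}$. Thus $A_i^{r_i}$ also has fixed space $V_i$. We regard $V_i=H^0(C_i)=H^0(N_i)$ as the space of flat sections over $N_i\cup(U_i\times S^1)$.

The solid torus collapses to its core, whose cochain complex is the single map $A_i^{r_i}-1$ on a fibre of $E$. This map is zero on $V_i$ and invertible on $V_i^\perp$. For $v\in V_i$, the form $v\eta_i$ integrates to the $1$-cochain $v/p_i$. Hence $H^*(N_i)=V_i\oplus V_i\eta_i$, and for any basis $\mathbf v_i$ of $V_i$ the definition of torsion gives
$$T(N_i;\mathbf v_i,\mathbf v_i\eta_i)=p_i^{-\dim V_i}\,\big|{\det}'(A_i^{r_i}-1)\big|. \tag{3}$$

**Step 3: one exact sequence, twice.** Put $V=\bigoplus V_i$ and $V\eta=\bigoplus V_i\eta_i$. Since $H^0(\Sigma)=0$, the pair $(\Sigma,\partial\Sigma)$ gives the exact sequence
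$$0\to V\xrightarrow{\ \delta\ }W\to K\to0. \tag{4}$$
Explicitly, $\delta v=[v\,d\chi_i]$ for $v\in V_i$, where $\chi_i$ is a function supported in $U_i$ and equal to $1$ near $C_i$.

The same cutoff, extended by $1$ over $N_i$, computes the connecting maps of $(X,N)$:
$$v\mapsto\delta v,\qquad v\eta_i\mapsto[v\,d\chi_i\wedge\eta_i]=\delta v\wedge dt+\frac{q_i}{p_i}[v\,d\chi_i\wedge ds]. \tag{5}$$
The last term is pulled back from $H^2(\Sigma,\partial\Sigma)$, so it vanishes by (1). Both connecting maps are therefore the injection $\delta$. The long exact sequence $\mathcal H$ of $(X,N)$ reduces to
$$0\to V\xrightarrow{\ \delta\ }W\to H^1(X)\to0,\qquad 0\to V\eta\xrightarrow{\ \delta\ }W\wedge dt\to H^2(X)\to0. \tag{6}$$
These are two copies of (4). The composite $W\to H^1(X)\to H^1(\Sigma)$ is the map in (4), so restriction is an isomorphism $H^1(X)\to K$.

**Step 4: conclusion.** By (6), we can represent $\mathbf a$ by closed forms $a_j$ on $\Sigma$ that vanish near $\partial\Sigma$, pulled back and extended by zero. Again by (6), $\mathbf a\wedge dt$ is a basis of $H^2(X)$. Fubini's theorem gives
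$$\int_X\langle a_j\wedge a_k\rangle\wedge dt=\Omega([a_j],[a_k]).$$
This matrix has determinant $1$, so replacing $\mathbf a^*$ by $\mathbf a\wedge dt$ does not change the torsion.

Take $\mathbf v=(\mathbf v_1,\dots,\mathbf v_n)$ and $\mathbf w=(\delta\mathbf v,\mathbf a)$, and use the bases of (2) and (3). In each sequence of (6), the middle basis is the image of the left basis followed by a lift of the right basis. Hence $T(\mathcal H)=1$. Now (T2) and (2) give
$$T(X;\mathbf a,\mathbf a\wedge dt)=\prod_{i=1}^n T(N_i;\mathbf v_i,\mathbf v_i\eta_i),$$
and (3) finishes the proof. ∎

The proof includes the case $K=0$, in which $\mathbf a$ is empty. It makes no assumption on the genus, the Euler number or the dimensions of the $V_i$.

## 4. Proof of the theorem

Let $\mathcal R(Y)$ be the set of irreducible homomorphisms $\pi_1Y\to G$. The compact group $G/Z$ acts freely on it, with quotient $\mathcal M^0(Y)$. For $\rho\in\mathcal R(Y)$ take $E=\operatorname{Ad}\rho$. Then $H^0(Y)=\operatorname{Lie}Z=0$. As usual, a tangent vector $\dot\rho$ determines the cocycle $\dot\rho\rho^{-1}$, and vectors tangent to the orbit correspond to coboundaries.

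**The surface.** The group $\pi_1\Sigma$ is free, so $\mathcal R(\Sigma)$ is the free locus of $G/Z$ in a power of $G$. This locus is open by the slice theorem, and its tangent space is the full space of $1$-cocycles.

Let $c_i\in\pi_1\Sigma$ represent $C_i$, and consider the map $\mathcal R(\Sigma)\to G^n$, $\rho\mapsto(\rho(c_i))_i$. The normal space to $u_i$ at $\rho(c_i)$ is $\operatorname{coker}(A_i-1)=H^1(C_i)$. The derivative of the map, projected to these normal spaces, sends a cocycle to its class in $H^1(\partial\Sigma)$. It is onto by (1).

By transversality, the preimage $\mathcal R(\Sigma,u)$ of $u_1\times\dots\times u_n$ is a closed submanifold of $\mathcal R(\Sigma)$. Its quotient $\mathcal M^0(\Sigma,u)$ is a manifold with tangent space $K$.

**Part (a).** By van Kampen's theorem, $\pi_1X$ is the quotient of $\pi_1\Sigma\times\langle f\rangle$ by the relations $c_i^{p_i}=f^{q_i}$, where $f$ is the class of $S^1$. Since $f$ is central, an irreducible $\rho$ has $\rho(f)\in Z$. Whenever $\rho(f)\in Z$, the representations $\rho$ and $\rho|_\Sigma$ have the same centraliser. Therefore
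$$\mathcal R(X)=\bigsqcup_{(u,z)}\mathcal R(\Sigma,u)\times\{z\}\ \subset\ \mathcal R(\Sigma)\times G,$$
where $z\in Z$ and $u_i^{p_i}=\{z^{q_i}\}$ for all $i$.

This union is finite, because every conjugacy class meets a fixed maximal torus, and the torus has only finitely many elements of order dividing $p_i|Z|$. The pieces are disjoint closed submanifolds, so each is open in $\mathcal R(X)$. Dividing by $G/Z$ proves all of (a) except the identification of the tangent space.

For that, consider the canonical map followed by restriction:
$$T_{[\rho]}\mathcal M^0(X)\to H^1(X)\to K .$$
The composite is the isomorphism $dR$. The second arrow is an isomorphism by the Proposition, which applies because $\rho(f)$ is central and $\rho|_\Sigma$ is irreducible. So the first arrow is an isomorphism too.

**Part (b).** Here $A_i=\operatorname{Ad}\rho(c_i)$, so
$$\dim V_i=\dim G-\dim u_i,\qquad |{\det}'(A_i^{r_i}-1)|=\Delta(u_i^{r_i})^2 .$$
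Let $\mathbf a$ be a basis that $dR$ sends to a symplectic basis. Then $R^*\mu_u(\mathbf a)=1$, while the Proposition gives
$$\mu_X(\mathbf a)=T(X;\mathbf a,\mathbf a^*)^{1/2}=\prod_{i=1}^n\frac{\Delta(u_i^{r_i})}{p_i^{(\dim G-\dim u_i)/2}} .$$
A density is determined by its value on one basis, so (b) follows. ∎
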